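\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{shuffle}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\set}{\operatorname{set}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\p}{\mathfrak p}
\newcommand{\bi}{\mathbf i}

\begin{document}

\title{Combinatorial power sums from random labellings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Aliniaeifard, Wang and van Willigenburg on the combinatorial power sum basis of the quasisymmetric functions. After rescaling, each coefficient of a combinatorial power sum is the probability that some independent random points are in increasing order. Sorting the points shows that the basis refines the power sum symmetric functions and gives its product and coproduct. The descent set of the points gives the monomial and fundamental expansions and the action of the three classical involutions. The same argument applies to the reverse basis and to the quasisymmetric power sums of types 1 and 2.
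\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Quasisymmetric functions arose as generating functions of $P$-partitions in the work of Stanley \cite{Stanley} and Gessel \cite{Gessel}, and many classical bases of symmetric functions have since been lifted to their Hopf algebra $\QSym$. For the power sums, two lifts were obtained by Ballantine, Daugherty, Hicks, Mason and Niese \cite{BDHMN} by dualising bases from \cite{Gelfand}. Another, the basis of combinatorial power sums, was found by Aliniaeifard, Wang and van Willigenburg \cite{AWvW} and independently by Lazzeroni \cite{LazzAbs, Lazz}. The main results of \cite{AWvW} say that this basis refines the power sum symmetric functions, multiplies by shuffling, comultiplies by deconcatenation, transforms simply under the involutions $\psi$, $\rho$ and $\omega$, and has monomial and fundamental coefficients that count matrices, up to sign.

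Several approaches to these results are known. The original one develops a theory of weighted $P$-partitions, and reaches the product and coproduct by summing over all ways to share out labels between two factors. Lazzeroni \cite{Lazz} works with quasi-shuffles of matrix fillings. He also identifies the dual basis with the Zassenhaus basis of Krob, Leclerc and Thibon \cite{KLT}, and notes in \cite{LazzAbs} that the product and coproduct can be deduced from those of that basis. Liu and Tang \cite{LiuTang} use universal properties to characterise all bases with such a product and coproduct, and then construct the character that yields this one.

In this paper we prove all of the main results of \cite{AWvW} directly from the definition, with no theory of $P$-partitions, no duality and no universal property. The definition sums over all ways to label equal parts of a composition. We replace this sum by independent random real labels, one for each part. Any subfamily of such labels, in any order, is again a random labelling, and disjoint subfamilies are independent. Hence nothing has to be relabelled and no multinomial coefficient has to be tracked. The product rule, for instance, becomes the statement that two sorted lists merge in exactly one way.

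Section~\ref{sec:bg} fixes notation and recalls the basis. In Section~\ref{sec:random} we attach a quasisymmetric function to a random labelling in Definition~\ref{def:P}, and establish its properties in Propositions~\ref{prop:sort}, \ref{prop:exp} and \ref{prop:inv}. In Section~\ref{sec:power} we recognise the combinatorial power sums among these functions in Lemma~\ref{lem:key}, and obtain the results of \cite{AWvW} as Theorems~\ref{the:structure} and \ref{the:matrices}. Section~\ref{sec:other}, which is not needed for the proof, recovers the bases of \cite{BDHMN} by changing the distribution of the labels.

\section{Preliminaries}\label{sec:bg}

Let $\mathbb N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Pairs are always compared lexicographically, so $(i,u)<(j,v)$ means that $i<j$, or that $i=j$ and $u<v$.

We write $\alpha\vDash n$ if $\alpha=\alpha_1\cdots\alpha_\ell$ is a \textit{composition} of $n$, that is, a list of positive integers with sum $n$. Its length is $\ell(\alpha)=\ell$, its weakly decreasing rearrangement is the partition $\widetilde\alpha$, and its reversal is $\alpha^r$. The concatenation of $\alpha$ and $\beta$ is $\alpha\cdot\beta$, and $\alpha\shuffle\beta$ is the multiset of their shuffles. If $\alpha$ has $r_a$ parts equal to $a$, put $\aut(\alpha)=\prod_a r_a!$ and $z_\alpha=\alpha_1\cdots\alpha_\ell\aut(\alpha)$. Then
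\begin{equation}\label{eq:z}
\frac{\aut(\alpha)\aut(\beta)}{\aut(\gamma)}=\frac{z_\alpha z_\beta}{z_\gamma}\qquad\text{whenever $\gamma$ is a rearrangement of $\alpha\cdot\beta$.}
\end{equation}

A composition $\alpha\vDash n$ is determined by $\set(\alpha)=\{\alpha_1+\dots+\alpha_k:1\le k<\ell\}\subseteq[n-1]$. For $\alpha,\beta\vDash n$ we define $\alpha^c$ and $\alpha\vee\beta$ by
$$\set(\alpha^c)=[n-1]\setminus\set(\alpha),\qquad \set(\alpha\vee\beta)=\set(\alpha)\cap\set(\beta).$$
We write $\beta\succcurlyeq\alpha$ if $\set(\beta)\subseteq\set(\alpha)$. In this case $\alpha$ is a concatenation of \textit{blocks} $\alpha^{(j)}\vDash\beta_j$.

For $\bi=(i_1,\dots,i_\ell)\in\mathbb N^\ell$ let $x_\bi^\alpha=x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}$. The \textit{power sum symmetric function} of a partition $\lambda$ is $p_\lambda=\sum_{\bi}x_\bi^\lambda$, summed over all $\bi\in\mathbb N^{\ell(\lambda)}$. The \textit{monomial} and \textit{fundamental} bases of $\QSym$ are
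$$M_\alpha=\sum_{i_1<\dots<i_\ell}x_\bi^\alpha,\qquad F_\alpha=\sum_{\beta\preccurlyeq\alpha}M_\beta.$$
Writing $[M_\beta]f$ and $[F_\beta]f$ for the coefficients of $f$ in these bases, inclusion-exclusion gives
\begin{equation}\label{eq:MF}
[F_\beta]f=\sum_{\gamma\succcurlyeq\beta}(-1)^{\ell(\beta)-\ell(\gamma)}[M_\gamma]f.
\end{equation}
The \textit{coproduct} $\Delta(f)$ is found by evaluating $f$ at the ordered variables $x_1,x_2,\dots,x_{1'},x_{2'},\dots$ and treating the unprimed and primed variables as the left and right tensor factors. The linear involutions $\psi$, $\rho$ and $\omega$ are given by $\psi(F_\alpha)=F_{\alpha^c}$, $\rho(F_\alpha)=F_{\alpha^r}$ and $\omega=\psi\rho$.

\begin{definition}\cite[Definitions 5.1 and 5.3]{AWvW}\label{def:cpow}
Let $\alpha$ be a composition of length $\ell$, and let $W(\alpha)$ be the set of permutations $\sigma$ of $[\ell]$ with $\widetilde\alpha_{\sigma(k)}=\alpha_k$ for all $k$. The \textit{combinatorial power sum} and the \textit{reverse combinatorial power sum} are
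$$\p_\alpha=\sum_{\sigma\in W(\alpha)}\ \sum_{(i_1,\sigma(1))<\dots<(i_\ell,\sigma(\ell))}x_\bi^\alpha,\qquad
\p^r_\alpha=\sum_{\sigma\in W(\alpha)}\ \sum_{(i_1,-\sigma(1))<\dots<(i_\ell,-\sigma(\ell))}x_\bi^\alpha.$$
\end{definition}

This is the original definition written without posets. In \cite{AWvW} one takes an antichain whose elements, in increasing order of label, have weights $\widetilde\alpha_1,\dots,\widetilde\alpha_\ell$. Call these elements $1,\dots,\ell$. The linear extensions whose weights read $\alpha$ are the lists $\sigma(1),\dots,\sigma(\ell)$ with $\sigma\in W(\alpha)$. A $P$-partition of such a list is a weakly increasing sequence $\bi$ in which $i_k=i_{k+1}$ only if $\sigma(k)<\sigma(k+1)$, and the dual labelling reverses this last inequality.

\section{Random labellings}\label{sec:random}

Throughout this section $\nu_1,\nu_2,\dots$ are arbitrary probability distributions on $\mathbb R$ without atoms, and $\QSym$ has real coefficients. A \textit{random labelling} of $\alpha=\alpha_1\cdots\alpha_\ell$ is a list $U=(U_1,\dots,U_\ell)$ of independent random numbers in which $U_k$ has distribution $\nu_{\alpha_k}$. Ties have probability $0$, so we assume that the $U_k$ are distinct.

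\begin{definition}\label{def:P}
Let $U$ be a random labelling of $\alpha$. Given $\bi\in\mathbb N^\ell$, write $T_k=(i_k,U_k)$, and set
$$P_\alpha=\sum_{\bi\in\mathbb N^\ell}\Pr(T_1<\dots<T_\ell)\,x_\bi^\alpha,$$
with $P_\emptyset=1$. Define $P^r_\alpha$ in the same way with $-U$ in place of $U$.
\end{definition}

The probability depends only on the relative order of $i_1,\dots,i_\ell$, so $P_\alpha$ is quasisymmetric. Also $P^r_\alpha$ is the function $P_\alpha$ for the reflected distributions, so every statement in this section remains true when $P$ and $P^r$ are interchanged.

\begin{proposition}\label{prop:sort}
Let $\lambda$ be a partition and $\alpha,\beta$ be compositions. Then
\begin{enumerate}
\item $p_\lambda=\sum_{\widetilde\gamma=\lambda}\aut(\gamma)P_\gamma$,
\item $P_\alpha P_\beta=\sum_{\gamma\in\alpha\shuffle\beta}P_\gamma$,
\item $\Delta(P_\alpha)=\sum_{k=0}^{\ell(\alpha)}P_{\alpha_1\cdots\alpha_k}\otimes P_{\alpha_{k+1}\cdots\alpha_{\ell(\alpha)}}$.
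\end{enumerate}
\end{proposition}

\begin{example}
We have $P_{23}=M_{23}+qM_5$ and $P_{32}=M_{32}+(1-q)M_5$, where $q=\Pr(U_1<U_2)$ for a random labelling of $23$. Whatever $q$ is, their sum is $p_{32}=P_2P_3$.
\end{example}

\begin{proof}
Let $U$ be a random labelling of a composition $\xi$ of length $m$, and let $\tau$ be a permutation of $[m]$. Then $(U_{\tau(1)},\dots,U_{\tau(m)})$ is a random labelling of $\xi_\tau=\xi_{\tau(1)}\cdots\xi_{\tau(m)}$, so renaming the summation indices gives
\begin{equation}\label{eq:perm}
P_{\xi_\tau}=\sum_{\bi\in\mathbb N^m}\Pr(T_{\tau(1)}<\dots<T_{\tau(m)})\,x_\bi^\xi.
\end{equation}
For each $\bi$ the $T_k$ are distinct, so exactly one of these $m!$ events occurs.

For (1), take $\xi=\lambda$ and sum \eqref{eq:perm} over all $\tau$. The right side becomes $p_\lambda$, and on the left each rearrangement $\gamma$ of $\lambda$ appears $\aut(\gamma)$ times.

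For (2), take $\xi=\alpha\cdot\beta$ and $\ell=\ell(\alpha)$. By independence,
$$P_\alpha P_\beta=\sum_{\bi\in\mathbb N^m}\Pr(T_1<\dots<T_\ell\text{ and }T_{\ell+1}<\dots<T_m)\,x_\bi^\xi.$$
This event is the disjoint union of the events in \eqref{eq:perm} for which $\tau$ is a shuffle of $1,\dots,\ell$ with $\ell+1,\dots,m$, and the corresponding $\xi_\tau$ make up $\alpha\shuffle\beta$.

For (3), let the indices in Definition~\ref{def:P} range over $1<2<\dots<1'<2'<\cdots$. A term vanishes unless, for some $k$, the first $k$ indices are unprimed and the rest are primed. In that case any comparison between the two groups holds automatically, so by independence the probability is
$$\Pr(T_1<\dots<T_k)\Pr(T_{k+1}<\dots<T_\ell).$$
Summing over $\bi$ for fixed $k$ gives the $k$th term of (3).
\end{proof}

The remaining properties depend on one statistic. The \textit{descent set} of a list $U$ of $\ell$ distinct numbers, relative to $\alpha$, is
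$$D(U)=\{\alpha_1+\dots+\alpha_k:U_k>U_{k+1}\}\subseteq\set(\alpha).$$

\begin{proposition}\label{prop:exp}
Let $\alpha,\beta\vDash n\ge1$, let $A=\set(\alpha)$ and $B=\set(\beta)$, and let $U$ be a random labelling of $\alpha$. Then
\begin{enumerate}
\item $[M_\beta]P_\alpha=\Pr(D(U)\subseteq B)$ if $B\subseteq A$, and $[M_\beta]P_\alpha=0$ otherwise,
\item $[F_\beta]P_\alpha=(-1)^{|B\setminus A|}\Pr(D(U)=A\cap B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only weakly increasing $\bi$ contribute to $P_\alpha$. Such an $\bi$ satisfies $x_\bi^\alpha=x_1^{\beta_1}x_2^{\beta_2}\cdots$ exactly when $\beta\succcurlyeq\alpha$ and $\bi$ takes the value $j$ on the $j$th block. Then $T_1<\dots<T_\ell$ says that $U$ increases along every block, that is, $D(U)\subseteq B$. This proves (1). Now \eqref{eq:MF} and inclusion-exclusion give
$$[F_\beta]P_\alpha=\sum_{S\subseteq A\cap B}(-1)^{|B|-|S|}\Pr(D(U)\subseteq S)=(-1)^{|B\setminus A|}\Pr(D(U)=A\cap B).$$
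\end{proof}

\begin{proposition}\label{prop:inv}
Let $\alpha\vDash n$ have length $\ell$. Then
$$\psi(P_\alpha)=(-1)^{n-\ell}P^r_\alpha,\qquad\rho(P_\alpha)=P^r_{\alpha^r},\qquad\omega(P_\alpha)=(-1)^{n-\ell}P_{\alpha^r}.$$
\end{proposition}

\begin{proof}
We may assume $n\ge1$, and we compare coefficients using Proposition~\ref{prop:exp}~(2). Since $D(-U)=A\setminus D(U)$, we have $D(-U)=A\cap\set(\beta^c)$ exactly when $D(U)=A\cap B$. Also $|B\setminus A|+|\set(\beta^c)\setminus A|=n-\ell$. Hence $[F_{\beta^c}]P^r_\alpha=(-1)^{n-\ell}[F_\beta]P_\alpha$, which is the formula for $\psi$.

Replacing $\alpha$, $\beta$ and $U$ by $\alpha^r$, $\beta^r$ and $(-U_\ell,\dots,-U_1)$ replaces each of $A$, $B$ and $D(U)$ by its image under $s\mapsto n-s$. Hence $[F_{\beta^r}]P^r_{\alpha^r}=[F_\beta]P_\alpha$, which is the formula for $\rho$. Composing the two formulas gives the third.
\end{proof}

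\begin{remark}
Breaking ties with labels and then sorting is the idea behind Stanley's fundamental lemma of $P$-partitions \cite{Stanley}. The arguments for Proposition~\ref{prop:sort} (2) and (3) are the classical ones for the identities of Ree \cite{Ree} and Chen \cite{Chen} on iterated integrals. Diehl, Ebrahimi-Fard and Tapia \cite{DET} relate such integrals to quasisymmetric functions through Hoffman's exponential, which corresponds here to taking all $\nu_a$ equal. Reading the involutions from a signed fundamental expansion follows \cite[Lemmas 3.8 and 3.9]{AWvW}. None of these results is assumed above. What we have not seen elsewhere is the description of $\p_\alpha$ by independent labels, which we give next.
\end{remark}

\section{The basis of combinatorial power sums}\label{sec:power}

In this section $\nu_a$ is the uniform distribution on the interval $(-a-1,-a)$. Thus larger parts receive smaller labels, and equal parts are ordered at random.

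\begin{lemma}\label{lem:key}
Let $U$ be a random labelling of $\alpha$, and let $\sigma(k)$ be the rank of $U_k$ among $U_1,\dots,U_\ell$, the smallest having rank $1$. Then $\sigma$ is uniformly distributed on $W(\alpha)$, which has $\aut(\alpha)$ elements, and
$$\p_\alpha=\aut(\alpha)P_\alpha,\qquad\p^r_\alpha=\aut(\alpha)P^r_\alpha.$$
\end{lemma}

\begin{proof}
Larger parts receive smaller labels, so $\sigma\in W(\alpha)$. The $\aut(\alpha)$ permutations of positions that preserve $\alpha$ act simply transitively on $W(\alpha)$ and preserve the distribution of $U$, so $\sigma$ is uniform. Since $U$ and $\sigma$ have the same relative order, $\aut(\alpha)\Pr(T_1<\dots<T_\ell)$ is the number of $\sigma\in W(\alpha)$ with $(i_1,\sigma(1))<\dots<(i_\ell,\sigma(\ell))$. Comparing Definitions~\ref{def:cpow} and \ref{def:P} gives the first identity, and the same comparison for $-U$ and $-\sigma$ gives the second.
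\end{proof}

Our first theorem collects \cite[Theorems 5.4, 5.6, 5.8 and 5.10]{AWvW} and their reverse versions.

\begin{theorem}\label{the:structure}
The $\p_\alpha$ form a basis of $\QSym$ over $\mathbb Q$. For all partitions $\lambda$ and all compositions $\alpha\vDash n$ and $\beta$,
\begin{enumerate}
\item $\displaystyle p_\lambda=\sum_{\widetilde\gamma=\lambda}\p_\gamma$,
\item $\displaystyle\p_\alpha\p_\beta=\frac{z_\alpha z_\beta}{z_{\alpha\cdot\beta}}\sum_{\gamma\in\alpha\shuffle\beta}\p_\gamma$,
\item $\displaystyle\Delta(\p_\alpha)=\sum_{\alpha=\gamma\cdot\xi}\frac{z_\alpha}{z_\gamma z_\xi}\,\p_\gamma\otimes\p_\xi$,
\item $\psi(\p_\alpha)=(-1)^{n-\ell(\alpha)}\p^r_\alpha$, \ $\rho(\p_\alpha)=\p^r_{\alpha^r}$ \ and \ $\omega(\p_\alpha)=(-1)^{n-\ell(\alpha)}\p_{\alpha^r}$.
\end{enumerate}
The same statements hold with $\p$ and $\p^r$ interchanged.
\end{theorem}

\begin{example}
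The rule $P_{21}P_1=P_{121}+2P_{211}$ rescales to $\p_{21}\p_1=\frac12\p_{121}+\p_{211}$.
\end{example}

\begin{proof}
The $\p_\alpha$ have integer coefficients by definition. By Proposition~\ref{prop:exp}~(1), $P_\alpha$ is $M_\alpha$ plus a combination of the $M_\beta$ with $\beta\succ\alpha$, so the $\p_\alpha$ form a basis. For the rest, substitute $P_\alpha=\p_\alpha/\aut(\alpha)$ and $P^r_\alpha=\p^r_\alpha/\aut(\alpha)$ into Propositions~\ref{prop:sort} and \ref{prop:inv}, and apply \eqref{eq:z}.
\end{proof}

For $\alpha,\beta\vDash n$, let $\mathcal R_{\alpha\beta}$ be the number of $\ell(\beta)\times\ell(\alpha)$ matrices such that
\begin{enumerate}
\item[(a)] row $i$ has sum $\beta_i$,
\item[(b)] column $j$ has exactly one nonzero entry, namely $\widetilde\alpha_j$,
\item[(c)] reading the nonzero entries row by row from the top, each row from left to right, gives $\alpha$.
\end{enumerate}
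Let $\mathcal Q_{\alpha\beta}$ be the number of these matrices that also satisfy
\begin{enumerate}
\item[(d)] for each $i<\ell(\beta)$, the last nonzero entry of row $i$ lies in a later column than the first nonzero entry of row $i+1$.
\end{enumerate}
Our second theorem is \cite[Theorems 5.12 and 5.16]{AWvW}.

\begin{theorem}\label{the:matrices}
Let $\alpha\vDash n$. Then
$$\p_\alpha=\sum_{\beta\vDash n}\mathcal R_{\alpha\beta}M_\beta=\sum_{\beta\vDash n}(-1)^{\ell(\beta)-\ell(\alpha\vee\beta)}\mathcal Q_{\alpha(\alpha\vee\beta)}F_\beta.$$
\end{theorem}

\begin{example}
For $\alpha=112$ the rank permutation is $231$ or $321$, with descent set $\{2\}$ or $\{1,2\}$. These correspond to the matrices
$$\begin{pmatrix}0&1&1\\2&0&0\end{pmatrix}\qquad\begin{pmatrix}0&0&1\\0&1&0\\2&0&0\end{pmatrix}$$
satisfying (d), and $\p_{112}=(F_{22}-F_{211})+(F_{112}-F_{1111})$.
\end{example}

\begin{proof}
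We may assume $n\ge1$. Conditions (a) and (c) force $\beta\succcurlyeq\alpha$, with the block $\alpha^{(i)}$ in row $i$. The matrix is then determined by the columns $\sigma(1),\dots,\sigma(\ell)$ of its nonzero entries in reading order. Condition (b) says that $\sigma\in W(\alpha)$, and such a $\sigma$ arises exactly when it increases along every block, that is, when $D(\sigma)\subseteq\set(\beta)$. Condition (d) says that also $\set(\beta)\subseteq D(\sigma)$. By Lemma~\ref{lem:key}, for $\beta\succcurlyeq\alpha$ we therefore have
$$\mathcal R_{\alpha\beta}=\aut(\alpha)\Pr(D(U)\subseteq\set(\beta)),\qquad\mathcal Q_{\alpha\beta}=\aut(\alpha)\Pr(D(U)=\set(\beta)).$$
The theorem is now Proposition~\ref{prop:exp} multiplied by $\aut(\alpha)$, since $A\cap B=\set(\alpha\vee\beta)$ and $|B\setminus A|=\ell(\beta)-\ell(\alpha\vee\beta)$.
\end{proof}

\begin{remark}
Reversal preserves $\succcurlyeq$, so $\rho(M_\beta)=M_{\beta^r}$. Applying $\rho$ to the expansions of $\p_{\alpha^r}$ gives those of the reverse basis,
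$$\p^r_\alpha=\sum_{\beta\vDash n}\mathcal R_{\alpha^r\beta^r}M_\beta=\sum_{\beta\vDash n}(-1)^{\ell(\beta)-\ell(\alpha\vee\beta)}\mathcal Q_{\alpha^r(\alpha^r\vee\beta^r)}F_\beta.$$
\end{remark}

\section{Other quasisymmetric power sums}\label{sec:other}

We return to arbitrary distributions $\nu_a$. Let $q(\gamma)$ be the probability that a random labelling of $\gamma$ is increasing. Distinct blocks have independent labels, so Proposition~\ref{prop:exp}~(1) reads
\begin{equation}\label{eq:blocks}
P_\alpha=\sum_{\beta\succcurlyeq\alpha}q(\alpha^{(1)})\cdots q(\alpha^{(\ell(\beta))})\,M_\beta.
\end{equation}
For the distributions of Section~\ref{sec:power}, Lemma~\ref{lem:key} shows that $q(\gamma)$ is $1/\aut(\gamma)$ if $\gamma$ is a partition and $0$ otherwise. Hence $\mathcal R_{\alpha\beta}=\aut(\alpha)/\prod_j\aut(\alpha^{(j)})$ if $\beta\succcurlyeq\alpha$ and every block is a partition, and $\mathcal R_{\alpha\beta}=0$ otherwise. This is the multinomial formula of \cite[Proposition 5.15]{AWvW}, where $s_a$ should be read as a multiplicity in $\alpha$.

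Two other choices give the \textit{type 1} and \textit{type 2 quasisymmetric power sums}, whose monomial expansions \cite{BDHMN} are
$$\Psi_\alpha=z_\alpha\sum_{\beta\succcurlyeq\alpha}\frac{M_\beta}{\prod_j\pi(\alpha^{(j)})},\qquad\Phi_\alpha=z_\alpha\sum_{\beta\succcurlyeq\alpha}\frac{M_\beta}{\prod_j\operatorname{sp}(\alpha^{(j)})}.$$
Here $\pi(\gamma)=\prod_{k=1}^m(\gamma_1+\dots+\gamma_k)$ and $\operatorname{sp}(\gamma)=m!\,\gamma_1\cdots\gamma_m$ for $\gamma$ of length $m$.

\begin{proposition}
If each $\nu_a$ has density $at^{a-1}$ on $(0,1)$, then $\aut(\alpha)P_\alpha=\Psi_\alpha$. If all the $\nu_a$ are equal, then $\aut(\alpha)P_\alpha=\Phi_\alpha$.
\end{proposition}

\begin{proof}
In the first case, integrating over $t_1,\dots,t_m$ in turn gives
$$q(\gamma)=\int_{0<t_1<\dots<t_m<1}\prod_{k=1}^m\gamma_kt_k^{\gamma_k-1}\,dt_1\cdots dt_m=\frac{\gamma_1\cdots\gamma_m}{\pi(\gamma)}.$$
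In the second, symmetry gives $q(\gamma)=1/m!=\gamma_1\cdots\gamma_m/\operatorname{sp}(\gamma)$. Now apply \eqref{eq:blocks}.
\end{proof}

Thus Section~\ref{sec:random} also proves the known refinement, product, coproduct and $\omega$ formulas for these two bases \cite{BDHMN, Gelfand, LiuTang}.

\begin{thebibliography}{99}

\bibitem{AWvW} F.~Aliniaeifard, V.~Wang and S.~van Willigenburg, \emph{$P$-partition power sums}, arXiv:2112.06457.

\bibitem{BDHMN} C.~Ballantine, Z.~Daugherty, A.~Hicks, S.~Mason and E.~Niese, \emph{On quasisymmetric power sums}, J. Combin. Theory Ser. A 175 (2020), 105273.

\bibitem{Chen} K.-T.~Chen, \emph{Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula}, Ann. of Math. (2) 65 (1957), 163--178.

\bibitem{DET} J.~Diehl, K.~Ebrahimi-Fard and N.~Tapia, \emph{Time-warping invariants of multidimensional time series}, arXiv:1906.05823.

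\bibitem{Gelfand} I.~Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc, V.~Retakh and J.-Y.~Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. 112 (1995), 218--348.

\bibitem{Gessel} I.~Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. 34 (1984), 289--301.

\bibitem{KLT} D.~Krob, B.~Leclerc and J.-Y.~Thibon, \emph{Noncommutative symmetric functions II: Transformations of alphabets}, Internat. J. Algebra Comput. 7 (1997), 181--264.

\bibitem{LazzAbs} A.~Lazzeroni, \emph{Powersum bases in quasisymmetric functions and quasisymmetric functions in non-commuting variables}, extended abstract, arXiv:2112.13333.

\bibitem{Lazz} A.~Lazzeroni, \emph{Powersum bases in quasisymmetric functions and quasisymmetric functions in non-commuting variables}, Electron. J. Combin. 30(4) (2023), P4.43.

\bibitem{LiuTang} R.~I.~Liu and M.~Tang, \emph{Shuffle bases and quasisymmetric power sums}, arXiv:2310.09371.

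\bibitem{Ree} R.~Ree, \emph{Lie elements and an algebra associated with shuffles}, Ann. of Math. (2) 68 (1958), 210--220.

\bibitem{Stanley} R.~Stanley, \emph{Ordered structures and partitions}, Mem. Amer. Math. Soc. 119 (1972).

\end{thebibliography}

\end{document}
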